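\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ff}{\mathbf f}
\newcommand{\BB}{\mathsf B}
\newcommand{\DD}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\title[Symmetry thresholds for $N$-Liouville equations]{Splitting of solutions and sharp symmetry thresholds for a class of $N$-Liouville equations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite-mass solutions of $-\Delta_Nu=|x|^{N\alpha}e^u$ in $\R^N$. Ciraolo, Esposito and Li classified them for $-1<\alpha\le0$. We treat $\alpha>0$ in high dimensions, under an arbitrary bound on $N\alpha$. Every solution is either the explicit radial one or, after a dilation, concentrates around $j$ distinct points with $2\le j<(1+\alpha)^{N-1}$. This determines the symmetry threshold in every symmetry class. If the smallest orbit of $G\subset O(N)$ on the sphere has $k\geq2$ points and $N\ge N_k$, then all $G$-invariant solutions are radial for $0<\alpha\le k^{1/(N-1)}-1$, and this bound is optimal. Without any symmetry assumption the same holds with $k=2$.
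\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and $\alpha>-1$. This paper deals with weak solutions $u\in W^{1,N}_{\rm loc}(\R^N)$ of
\begin{equation}\label{eq}
-\Delta_Nu=|x|^{N\alpha}e^u\quad\text{in }\R^N,\qquad \int_{\R^N}|x|^{N\alpha}e^u\,dx<+\infty .
\end{equation}
We write $N'=\frac N{N-1}$, $\theta=1+\alpha$ and $M=\theta^{N-1}$. The radial solutions are (see \cite[Theorem 1.1]{DDGL})
\begin{equation}\label{U}
U_{\alpha,\lambda}(x)=\log\frac{c_N\theta^N\lambda^{N-1}}{(1+\lambda|x|^{N'\theta})^N},\qquad \lambda>0,\quad c_N=N(NN')^{N-1}.
\end{equation}
By a theorem of Esposito \cite{E21}, every solution has mass $c_N\omega_NM$, where $\omega_N$ is the volume of the unit ball. Thus $M$ is the mass in units of the standard bubble $U_{0,1}$.

In the plane, Prajapat and Tarantello \cite{PT} found all solutions. For $\alpha\ne0$, nonradial ones exist exactly when $\alpha$ is a positive integer. For $N\ge3$, the case $\alpha=0$ is due to Esposito \cite{E18}, and Ciraolo, Esposito and Li proved the following.

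\begin{theorem}[\cite{CEL}]\label{thm:CEL}
If $-1<\alpha\le0$, every solution of \eqref{eq} has the form \eqref{U}, up to a translation when $\alpha=0$.
\end{theorem}

Their $P$-function argument needs the metric $|x|^{2\alpha}\delta_e$ to have nonnegative Ricci curvature, which fails for $\alpha>0$. They also showed that $U_{\alpha,\lambda}$ is degenerate when $\theta^2=l(l+N-2)/(N-1)$, $l\ge2$. Dai, Duan, Gui and Li \cite{DDGL} obtained nonradial solutions bifurcating at these values, the first of which tends to $\alpha=\sqrt2-1$ as $N\to\infty$. For the related $Q$-curvature equation, radial symmetry for small positive exponents is proved in \cite{LLWY}.

We show that in high dimensions symmetry is governed by the mass. For a closed subgroup $G\subset O(N)$ put
\[
k(G)=\max\Big\{2,\ \min_{|e|=1}\#(Ge)\Big\}\in\{2,3,\dots,\infty\}.
\]

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there is $N_k$ such that the following holds for all $N\ge N_k$ and all closed subgroups $G\subset O(N)$.
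\begin{itemize}
\item[(i)] If $k(G)\ge k$ and $0<\alpha\le k^{\frac1{N-1}}-1$, every $G$-invariant solution of \eqref{eq} has the form \eqref{U}.
\item[(ii)] If $k(G)=k$, there are nonradial $G$-invariant solutions for a sequence of exponents decreasing to $k^{\frac1{N-1}}-1$.
\end{itemize}
\end{theorem}

The trivial group has $k(G)=2$, so the first case extends Theorem \ref{thm:CEL} to all solutions with $M\le2$. Every value of $k$ occurs: take the symmetries of a regular simplex in $\R^{k-1}$ times $O(N-k+1)$. A connected group without fixed vectors, such as the circle acting on $\mathbb C^{N/2}$, has $k(G)=\infty$. For such groups (i) holds under any fixed bound on $N\alpha$.

Part (i) comes from a description of arbitrary nonradial solutions. To a solution $u$ we associate a measure of total mass $M$ and a positive function,
\[
\rho=\frac{|x|^{N\alpha}e^u\,dx}{c_N\omega_N},\qquad v=\big((N-1)N^{N-1}e^{-u}\big)^{1/N}.
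\]
In sequences with $N\to\infty$ we omit the index.

\begin{theorem}\label{thm:split}
Consider solutions of \eqref{eq} not of the form \eqref{U}, with $N\to\infty$, $\alpha>0$ and $N\alpha$ bounded. After dilations and passage to a subsequence, there are a fixed integer $j$ with
\[
2\le j<(1+\alpha)^{N-1},
\]
bounded points $a_1,\dots,a_j\in\R^N$ that stay away from each other and from $0$, and disjoint sets $A_1,\dots,A_j$ such that:
\begin{itemize}
\item[(a)] $\rho(B_L\setminus\bigcup_iA_i)\to0$ for every $L$, and $\lim_{L\to\infty}\liminf_{N\to\infty}\rho(A_i\cap B_L)\ge1$;
\item[(b)] on $A_i\cap B_L$, both $v-|x-a_i|$ and $(x-a_i)\cdot e$ tend to $0$ in $\rho$-measure, for every $L$ and every sequence of unit vectors $e$;
\item[(c)] $\sum_i\lambda_ia_i\to0$ for some fixed $\lambda_i>0$.
\end{itemize}
\end{theorem}

The proof has two parts. The first localizes the isoperimetric argument on level sets used in \cite{CL,E18,EL}. In high dimensions a cut along a hyperplane costs almost nothing, so every piece of a solution carries the mass of at least one bubble. The curvature of $|x|^{2\alpha}\delta_e$ makes the resulting bound on $j$ strict. The second part treats a single piece by the $P$-function identity of \cite{CEL} (see also \cite{CFP,Ou}). The Ricci term has the wrong sign, but it stays bounded, while the good terms control $N$ times a Dirichlet energy. What remains is a translation, which is excluded by a Kazdan--Warner identity of the kind used in \cite{LLWY}.

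The argument is by contradiction and gives no explicit $N_k$. We do not decide whether all solutions with $1<M\le2$ are radial in low dimensions, and we make no uniqueness claim for nonradial solutions.

Section \ref{sec:pre} contains the level-set estimates. Section \ref{sec:split} constructs the points $a_i$, and Section \ref{sec:P} studies the $P$-function. Theorems \ref{thm:split} and \ref{thm:main}(i) are proved in Section \ref{sec:pf}. In Section \ref{sec:ex} we construct nonradial solutions in every dimension and deduce Theorem \ref{thm:main}(ii).

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and basic identities}
Up to Section \ref{sec:pf} we assume $1<M\le k$, with $N$ large in terms of $k$ and of any fixed parameters. The constants $K,c>0$ do not depend on $N$ or $u$. In particular $\alpha\le K/N$. We write $\hat x=x/|x|$, and $D$ is the Euclidean gradient.

We use the following facts from \cite[Sections 2 and 3.2]{CEL}. A solution belongs to $C^1(\R^N)$. Its critical set has measure zero, and it is smooth away from this set and the origin. As $|x|\to\infty$,
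\begin{equation}\label{asym}
u+NN'\theta\log|x|=O(1),\qquad |x|Du+NN'\theta\hat x\to0 .
\end{equation}
Moreover, by \cite[Theorem 2.1]{CM}, the field $\mathsf a=|Du|^{N-2}Du$ satisfies
\begin{equation}\label{CM}
\|\mathsf a\|_{W^{1,2}(B_1)}\le C(N)\big(\|\Delta_Nu\|_{L^2(B_2)}+\|\mathsf a\|_{L^1(B_2)}\big).
\end{equation}

With $s=|x|^\theta/\theta$, the metric $g=|x|^{2\alpha}\delta_e$ is the cone $ds^2+\theta^2s^2g_{\mathbb S^{N-1}}$. Unless stated otherwise, gradients, norms of tensors and integrals refer to $g$, and \emph{all volumes and areas are divided by $N'^N\omega_N$}. Vectors are identified with their components in the orthonormal frame $|x|^{-\alpha}\partial_i$. The measure $\rho$ then has density $\rho=v^{-N}$. Put
\[
w=\log v,\quad h=|\nabla v|,\quad n=\frac{\nabla v}{h},\quad z=\frac N{1+h^N},\quad J=\frac{|\nabla w|^{N-2}\nabla w}{N-1}.
\]
The equation becomes $\dv J=\rho$. Hence, for Lipschitz $\chi$ and a.e.\ $\tau$,
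\begin{equation}\label{flux}
\int_{\{w=\tau\}}\chi|J|=\int_{\{w<\tau\}}(\chi\rho+J\cdot\nabla\chi),\qquad
\int_{\{\tau<w<\tau'\}}|\nabla w|^N\le(N-1)M(\tau'-\tau).
\end{equation}

The tensor $\frac{|Dw|^N}{N-1}(Nn\otimes n-I)+|x|^{N\alpha}\rho I$ lies in $W^{1,2}_{\rm loc}$ by \eqref{CM}, and its Euclidean divergence is $N\alpha|x|^{N\alpha-2}\rho x$. Integrating over $\R^N$ and using \eqref{asym} gives the Kazdan--Warner identity
\begin{equation}\label{KW}
\int\rho\,\frac{x}{|x|^2}=0 .
\end{equation}
Testing with $x-x_0$ on a Euclidean ball $B=B_r(x_0)$ with normal $\nu$ gives, for the Euclidean area,
\begin{equation}\label{Poh}
\frac1N\int_{\partial B}|Dw|^N(n\cdot\nu)^2\le\frac1{N^2}\int_{\partial B}|Dw|^N+\frac Mr+\alpha\int\frac\rho{|x|}.
\end{equation}

Along a sequence, convergence \emph{in measure} refers to $\rho$. A function $F$ is \emph{tight} if $\limsup_N\rho\{|F|>L\}\to0$ as $L\to\infty$.

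\subsection{Level sets}

\begin{lemma}\label{lem:iso}
Let $\Omega$ be a bounded set of finite perimeter, $V=|\Omega|$ and $\xi=V^{-1/N'}\int_\Omega s^{-1}$. Then
\[
V^{1/N}\Per(\Omega)\ge(N-1+\xi^2\log M-K/N)V .
\]
If $\Omega$ lies in a circular cone with vertex $0$ that covers less than a fraction $1/M$ of the sphere, then also $V^{1/N}\Per(\Omega)\ge(N-1)V$.
\end{lemma}

\begin{proof}
Let $\nu_s$ be the radial component of the normal. The isoperimetric inequality for the flat metric $ds^2+s^2g_{\mathbb S^{N-1}}$ and the divergence theorem give
\[
\int_{\partial\Omega}\sqrt{\theta^2-(\theta^2-1)\nu_s^2}\ge(N-1)M^{1/N}V^{1/N'},\qquad\int_{\partial\Omega}\nu_s=(N-1)\xi V^{1/N'}.
\]
By Minkowski's inequality, $\Per(\Omega)^2\ge(N-1)^2V^{2/N'}(\theta^{-2/N}+(1-\theta^{-2})\xi^2)$. Centered balls maximize $\xi$, so $\xi\le M^{1/N}$. The first claim follows by expansion.

For the second we use spherical symmetrization, as in \cite{MHH}, with unnormalized measures. Let $\mathcal I_\theta$ be the isoperimetric profile of the sphere of radius $\theta$, and $s^{N-1}m(s)$ the area of the slice of $\Omega$ at distance $s$. We may assume that $\Omega$ is smooth and in general position. The coarea formula and Minkowski's inequality give
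\[
\Per(\Omega)\ge\int_0^\infty\big(s^{2N-2}m'^2+s^{2N-4}\mathcal I_\theta(m)^2\big)^{1/2}ds .
\]
By assumption $m<|\mathbb S^{N-1}|$. Since $\mathcal I_1(m)m^{-\frac{N-2}{N-1}}$ decreases, $\mathcal I_\theta(m)\ge\mathcal I_1(m)$. With $\mathcal I_1$, the integral is the perimeter of a Euclidean set of the same volume whose slices are caps. The Euclidean isoperimetric inequality concludes.
\end{proof}

Let $f\ge0$ and $U(\tau)=\int_{\{w<\tau\}}f^{N'}$, and suppose $\int_{\{w=\tau,\,f>0\}}|J|\le\Phi$. The inequalities of H\"older and Young give
\begin{equation}\label{young}
N'U^{1/N}\int_{\{w=\tau\}}f\le N'(U')^{1/N'}\big((N-1)\Phi U\big)^{1/N}\le\Phi^{\frac1{N-1}}U'+U .
\end{equation}
For Lipschitz $f$, the Sobolev form of Lemma \ref{lem:iso}, applied to $f1_{\{w<\tau\}}$, then yields
\begin{equation}\label{ode}
(N-1-K/N)U\le\Phi^{\frac1{N-1}}U'+2U^{1/N}\int_{\{w<\tau\}}|\nabla f| .
\end{equation}

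Set $d=k+1$ and
\[
V(\tau)=|\{w<\tau\}|,\qquad Q=e^{-N\tau}V,\qquad T(\tau)=N\int_\tau^\infty Q=Q(\tau)+\rho\{w>\tau\}\le M .
\]
With $f=1$, \eqref{ode} gives $Q'\ge-dQ$. So $NQ\le dT$, and $e^{d\tau}T$ is nondecreasing. There is therefore a unique $\tau_0$ with $T(\tau_0)=e^{-N\tau_0}$. Define
\[
\mu=T(\tau_0)\le k,\qquad R=e^{w-\tau_0}=\mu^{1/N}v\le2v .
\]
The number $\mu$ may be arbitrarily small, and $R$ serves as the radius of the level sets. At the level $R=t$ we have
\begin{equation}\label{tail}
\tfrac NdQ\le T\le\mu\max\{1,t^{-d}\},\qquad V\le\tfrac dNt^N\max\{1,t^{-d}\},\qquad V^{1/N}\le\max\{t,\sqrt t\}.
\end{equation}
For a set $A$ let $\Phi_A(t)=\operatorname*{ess\,sup}_{t'\le t}\int_{A\cap\{R=t'\}}|J|\le M$. By H\"older's inequality, for $l=1,2$,
\begin{equation}\label{Jest}
\frac1{N-1}\int_{A\cap\{t/2\le R<t\}}|\nabla w|^{N-l}\le\Phi_A(t)^{1-l/N}\,|A\cap\{R<t\}|^{l/N}.
\end{equation}
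These bounds can be summed dyadically by \eqref{tail}. In particular $\int_{\{R<t\}}|J|\le K\max\{t,\sqrt t\}$.

\begin{lemma}\label{lem:z}
As $N\to\infty$, $z$ is tight. Moreover $\rho\{h<1-\eta\}\le K/(\eta N)$ and $\int_{\{1/L<v<L\}}\rho\,(h^N/N+1/z)\le K_L$.
\end{lemma}

\begin{proof}
The last bound follows from \eqref{flux}, since $\rho h^N=|\nabla w|^N$. Let $y=Q(w)h^N$. By \eqref{flux} and Lemma \ref{lem:iso},
\[
\int\rho y\le M^2,\qquad\int\rho y^{1/N}=\int e^{-N\tau}V^{1/N}\Per\{w<\tau\}\,d\tau\ge(1-2/N)M .
\]
Since $N(y^{1/N}-1)\le y$, we get $\int\rho N(1-y^{1/N})_+\le K$. Now use $y\le Kh^N/N\le\min\{h^N,K/z\}$.
\end{proof}

\subsection{Two localization lemmas}
Let $\delta_0=e^{-8d-4}$, and let $\Sigma_\eta$ be the $\eta$-neighborhood of a set $\Sigma$ in the metric $g$.

\begin{lemma}\label{lem:decay}
{\rm(i)} If $\Phi_{\Sigma_\eta}(2L)\le\delta\le\delta_0$ and $N\ge N(\delta)$, then
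\[
\rho(\Sigma\cap\{R<t\})\le K_{\eta,L}\,\mu\,t^{4d}/\log(1/\delta)\qquad\text{for }t\le L.
\]
{\rm(ii)} If $\rho(\Sigma_\eta)\le\delta_0/2$, then $\rho(\Sigma\cap\{R<t\})+\Phi_\Sigma(t)\le K_\eta t^{4d}$ for all $t>0$.
\end{lemma}

\begin{proof}
(i) Use \eqref{ode} with $f=\psi^{20d-1}$, where $\psi=(1-\operatorname{dist}(\cdot,\Sigma)/\eta)_+$. At a level $R=t\le2L$, Young's inequality gives $4U^{1/N}|\nabla f|\le f^{N'}+Kt^{5d}$. Hence
\[
U'\ge(N+\omega)U-Kt^{5d}V,\qquad\omega=\log(1/\delta)-4\ge8d .
\]
By \eqref{tail}, $y=Nt^{-N}U$ satisfies $t\,dy/dt\ge\omega y-Kt^{4d}$ and $y(2L)\le K$. Integrating backwards, $y(t)\le Kt^{4d}/\omega$ for $t\le L$. Finally $\int_{\{R<t\}}\rho f^{N'}=\mu\big(y(t)/N+\int_0^ty\,dt/t\big)$.

(ii) By \eqref{flux} and \eqref{Jest}, $\Phi_{\Sigma_{\eta/2}}(t)\le\delta_0/2+K_\eta\sqrt t$ for $t\le1$. So (i) applies on $\Sigma_{\eta/4}$ with a small $L$, and gives the mass bound there. For nested neighborhoods $\Sigma'\subset\Sigma''\subset\Sigma_{\eta/4}$, the same two formulas give
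\[
\Phi_{\Sigma'}(t)\le Kt^{4d}+K\sqrt t\,\Phi_{\Sigma''}(t)^{1/N'}.
\]
Each application raises the exponent by at least $1/4$ until it reaches $4d$.
\end{proof}

Let $0\le f\in W^{1,1}\cap L^\infty$ have bounded support and $Z=\int\rho f>0$. Put $m_f=\rho\{f>0\}$. The cost of cutting by $f$ is measured by
\[
\cF(f)=\int(J\cdot\nabla f)_+,\qquad
\cC(f)=\int_{\{f>0\}}\rho v\Big(\frac Zf\Big)^{1/N}\Big(|\nabla_nf|+\min\Big\{|\nabla f|,\frac{v|\nabla f|^2}{2Nhf}\Big\}\Big).
\]
For $0\le F\le1$ we have
\begin{equation}\label{cost}
(\cF+\cC)(F^4)\le K\int(J\cdot\nabla F)_++K\int\rho v\Big(|\nabla_nF|+\min\Big\{|\nabla F|,\frac{v|\nabla F|^2}{Nh}\Big\}\Big).
\end{equation}

\begin{lemma}\label{lem:bol}
{\rm(i)} $N\big(1-(2m_f)^{1/N}\big)Z\le2Z+2\cF(f)+\cC(f)$.

{\rm(ii)} Suppose that $N\to\infty$, $f\le1$, $Z\ge c$ and $\cF(f)+\cC(f)\to0$. Then $m_f\ge1-o(1)$. If, with respect to $f\rho$, also $\log v$ is tight and $v/s\to1$, then $m_f\ge M-o(1)$.
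\end{lemma}

\begin{proof}
In this proof let $q=f\rho$, $V(t)=|\{q>t\}|$ and $m(t)=\int_{\{q>t\}}q$. Let $\xi(t)$ be the quantity of Lemma \ref{lem:iso} for $\{q>t\}$. We have $V(q)\le Z/q$ and $\nabla q=\rho(\nabla f-Nf\nabla w)$. So the coarea formula gives
\begin{equation}\label{bol1}
(N-1-K/N)Z+\log M\int_0^\infty\xi^2V\,dt\le\int V(q)^{1/N}|\nabla q|\le N\int V(q)^{1/N}q|\nabla w|+\cC(f).
\end{equation}
Take $b>\cF(f)/Z$, and set $\zeta(t)=\int_0^tV/(m+bZ)$ and $\lambda(t)=t\zeta'(t)\le1/(1+b)$. By H\"older's inequality, the last integral in \eqref{bol1} is at most
\[
I^{1/N}m_f^{1/N}\Big(\int_0^Z(m+bZ)^{\frac1{N-2}}dm\Big)^{\frac{N-2}N},\qquad I=\int\lambda(q)f|\nabla w|^N .
\]
Using $Nf\nabla w=\nabla f-f\nabla q/q$ and $\dv J=\rho$, we find
\[
N'I=\int\lambda(q)J\cdot\nabla f+\int_0^\infty\zeta'(t)\int_{\{q>t\}}(q+J\cdot\nabla f)\,dt\le\frac{bZ}{1+b}+Z .
\]
The right side of \eqref{bol1} is therefore at most $NZ(m_f\Lambda)^{1/N}+\cC(f)$, where
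\[
\Lambda=\Big(1+\frac b{1+b}\Big)\Big(\int_0^1(y+b)^{\frac1{N-2}}dy\Big)^{N-2}.
\]
The bound $\Lambda\le2(1+b)$ gives (i). In (ii) we may let $b\to0$. Then $\Lambda\to1/e$, and
\[
\log m_f\ge Z^{-1}\log M\int_0^\infty\xi^2V\,dt-o(1).
\]
This proves the first claim of (ii).

For the second, let $r=V(q-)^{1/N}$ on $\{q>0\}$. Then $|\{r<t\}|\le t^N$, so $\rho\{r<t,\ v>t'\}\le(t/t')^N$. Hence $r\ge(1-o(1))v$ in measure with respect to $f\rho$. It follows that $\int_0^\infty\xi V\,dt\ge\int qr/s\ge Z-o(1)$. Since $\xi^2\ge2\xi-1$, we are done.
\end{proof}

\section{Concentration around finitely many points}\label{sec:split}

Consider solutions with $N\to\infty$ and $1<M\le k$. We pass to subsequences without comment. Dilate so that $\rho\{s<1\}=\delta_0/2$. For bounded $a\in\R^N$ and $t$, a volume bound gives
\begin{equation}\label{vol}
\rho\{|x-a|<t,\ v>t'\}\le K(t/t')^N .
\end{equation}
Split $\{s<t\}$ according to whether $R<\sqrt t$, and use Lemma \ref{lem:decay}(ii). This gives $\rho\{s<t\}\le Kt^{2d}+Kt^{N/2}$ for $t\le1/2$. Hence
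\begin{equation}\label{mom}
\int\rho\,s^{-5}\le K .
\end{equation}
We may assume that the law of $(|x|,v)$ under $\rho$ converges vaguely. By \eqref{vol}, the limit is a nonzero finite measure carried by $\{v\le|x|\}$.

\subsection{Cutting along hyperplanes}

\begin{lemma}\label{lem:cross}
Let $e$ be a sequence of unit vectors and $I\not\ni0$ a compact interval. Suppose that a neighborhood $I'$ of $I$ satisfies $\limsup\rho\{x\cdot e\in I',|x|<L\}\le\delta_0/4$ for all $L$. Then, for every $L$ and $A=\{x\cdot e\in I,\ |x|<L,\ R<L\}$,
\[
\int_A|J||n\cdot e|\to0,\qquad\int_{A\cap\{v<L\}}\rho v|n\cdot e|\to0 .
\]
\end{lemma}

\begin{proof}
On $\{z\le L'\}$ we have $\rho v\le4L'|J|$. So the second limit follows from the first and Lemma \ref{lem:z}. If $|A|^{1/N}\to0$, the first follows from \eqref{Jest}. Assume then that $|A|^{1/N}\ge c$.

Take $I\Subset I_1\Subset I'\setminus\{0\}$, a large fixed $r$, and the shell $\Sigma=\{|x+re|-r\in I_1\}$. It contains $A$, and a small neighborhood of it has mass at most $\delta_0/2$. We claim that
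\begin{equation}\label{shell}
\int_\Sigma|\nabla w|^N\le K_rN^{3/2}.
\end{equation}
The part $\{R<1\}$ contributes $O(N)$ by Lemma \ref{lem:decay}(ii). The part $\{0\le\log R\le\sqrt N\}$ contributes $O(N^{3/2})$ by \eqref{flux}.

For the rest we use conformal invariance and work in $B_{4r}$ with the measure $dx/\omega_N$. For $l\ge\sqrt N$, let $b_l^N$ be the measure of $\{\log R>l\}\cap B_{4r}$. Let $\varphi$ be $\log R$ truncated to $[\log L,l]$, so that $\|D\varphi\|_N\le2l^{1/N}$. Choose $x\in A$ and $y\in\{\log R>l\}\cap B_{4r}$ uniformly and independently. The point $(1-t)x+ty$ has density at most $\max\{c(1-t),tb_l\}^{-N}$. Integrating $D\varphi$ along segments gives
\[
l-\log L\le Krl^{1/N}\int_0^1\frac{dt}{\max\{c(1-t),tb_l\}}\le K_rl^{1/N}\Big(1+\log_+\frac1{b_l}\Big).
\]
Thus $b_l\le e^{-\sqrt l}$, and $\psi=(\log R-\sqrt N)_+$ has $\|\psi\|_N\le\int_{\sqrt N}^\infty b_l\,dl=o(1/N)$. Since $\Delta_Nw\ge0$, Caccioppoli's inequality $\|\chi D\psi\|_N\le N\|\psi D\chi\|_N$ holds for cut-off functions $\chi$. This proves \eqref{shell}.

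Now integrate \eqref{Poh} over the spheres that make up $\Sigma$. By \eqref{shell} and \eqref{mom},
\[
\limsup\frac1N\int_\Sigma|\nabla w|^N(n\cdot\nu)^2\le\frac Kr .
\]
By Cauchy--Schwarz and \eqref{Jest} with $l=2$, we get $\limsup\int_A|J||n\cdot\nu|\le K_Lr^{-1/2}$. On $A$ we have $|\nu-e|\le2L/r$. Let $r\to\infty$.
\end{proof}

Take finitely many sequences of unit vectors $e_1,\dots,e_q$. Let $\lambda$ be the projection to $\R^q$ of a vague limit of the law of $(x\cdot e_1,\dots,x\cdot e_q,|x|)$. Around a point of its support consider
\begin{equation}\label{box}
F=\chi(|x|/L^2)\,\chi(v/L)\prod_{l=1}^q\chi_l(x\cdot e_l).
\end{equation}
Here $\chi$ decreases from $1$ to $0$ on $[1,2]$. The $\chi_l$ cut off a small cube, and they vary only on intervals to which Lemma \ref{lem:cross} applies.

We claim that the right side of \eqref{cost} tends to $0$ as $N\to\infty$ and then $L\to\infty$. The term with the minimum tends to $0$ by Lemma \ref{lem:z}. In the other two terms:
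\begin{itemize}
\item the factors $\chi_l$ contribute $o(1)$, by Lemma \ref{lem:cross};
\item the factor $\chi(|x|/L^2)$ contributes $K/L$, by \eqref{Jest};
\item the factor $\chi(v/L)$ decreases along $J$, and contributes at most $K\rho\{L<v<2L,\ |x|<2L^2\}+o(1)$, because $h\le2+2^{1-N}h^N$.
\end{itemize}
So Lemma \ref{lem:bol}(ii) applies when $L\to\infty$ slowly with $N$. It shows that $\lambda$ is a sum of atoms, each of mass at least $1$.

Choose the subsequence and the vectors so that the number $j\le k$ of atoms is maximal. Let $A_i$ be the preimages of small disjoint cubes around the atoms. Let $a_i$ be the barycenter of $\rho$ on $A_i\cap B_{L_0}$, for a large fixed $L_0$. The points $a_i$ are bounded and stay apart, and property (a) of Theorem \ref{thm:split} holds. By maximality, no further direction splits an atom. Therefore
\begin{equation}\label{marg}
\sup_{|e|=1}\rho\{x\in A_i\cap B_L:\ |(x-a_i)\cdot e|>\eta\}\to0\qquad\text{for all }L,\eta>0 .
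\end{equation}
Together with \eqref{KW} and \eqref{mom}, this gives property (c), with $\lambda_i=\lim\int_{A_i}\rho|x|^{-2}$.

\begin{lemma}\label{lem:tilt}
On $A_i\cap B_L$ we have $v-|x-a_i|\to0$ in measure.
\end{lemma}

\begin{proof}
We use the fact that random projections are nearly Gaussian (cf.\ \cite{DF}). Put $y=x-a_i$. By \eqref{vol}, $v\le|y|+o(1)$ in measure. If the claim fails, there are $\eta>0$ and a cut-off $\chi$ with $Z_0=\lim\int\rho\chi^4>0$, supported in
\[
A_i\cap\{\eta\le|x|\le1/\eta,\ |y|\ge\eta,\ v\le(1-2\eta)|y|\},
\]
and such that $|\nabla\chi|\le K(1+h1_{\{v>\eta\}})$.

Fix a large $b$ and $\psi\in C^1_c(0,1)$ with $\int\psi^4=\sqrt{2\pi}$. Let $\xi$ be a standard Gaussian vector in $\R^N$, and set
\[
\zeta=\xi\cdot y/|y|,\qquad\phi(\zeta)=e^{\zeta^2/2}\psi(\zeta-b)^4,\qquad f=\chi^4\phi(\zeta).
\]
At each point, $\mathbb E\phi=1$, $\mathbb E|\phi'|\le Kb$ and $\mathbb E(\phi'^2/\phi)\le b^2+Kb$. By \eqref{marg}, the correlation of $\zeta(x)$ and $\zeta(x')$ tends to $0$ in $\rho\otimes\rho$-measure on the support of $\chi$. So, with probability tending to $1$, we have $Z=Z_0+o(1)$ and $m_f\le ke^{-b^2/2}$.

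The gradient $\nabla\zeta$ is independent of $\zeta$, with $\mathbb E|\nabla_n\zeta|\le K$ and $\mathbb E|\nabla\zeta|^2=(1+o(1))N/|y|^2$. By \eqref{flux}, \eqref{Jest} and Lemma \ref{lem:z}, both $\cF(f)$ and the first term of $\cC(f)$ have mean at most $Kb$. In the second term of $\cC(f)$, the set $\{h<1-\eta\}$ contributes $O(N^{-1/2})$. Its complement contributes at most
\[
\frac{(1-2\eta)^2}{2(1-\eta)}Z_0(b^2+Kb)+o(1).
\]
Lemma \ref{lem:bol}(i) now gives $Z_0b^2/2\le(1-\eta)Z_0b^2/2+Kb$. This is false for large $b$.
\end{proof}

Suppose that $a_i\to0$ for some $i$. Then $v/s\to1$ in measure on $A_i\cap B_L$. The second part of Lemma \ref{lem:bol}(ii), applied to \eqref{box}, shows that this atom carries all the mass. Thus
\begin{equation}\label{centered}
\log s\text{ is tight,}\qquad v/s\to1\ \text{ and }\ \hat x\cdot e\to0\ \text{ in measure}
\end{equation}
for every sequence of unit vectors $e$. This case is treated in Section \ref{sec:P}. Otherwise all $a_i$ stay away from $0$, and (c) forces $j\ge2$.

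\subsection{The strict mass bound}

\begin{proposition}\label{pro:strict}
If all $a_i$ stay away from $0$, then $M>j$ for large $N$.
\end{proposition}

\begin{proof}
Suppose that $M\le j$. Then $M\to j$, every atom has mass $1$, and $|x|$ and $v$ are tight. Since $\mu$ may tend to $0$, all errors have to be $o(\mu)$. Fix a large $L$.

\emph{Step 1: the cells.} Let $a_0=0$, $e_{il}=(a_l-a_i)/|a_l-a_i|$ and
\[
\Psi_i(x)=\max\Big\{|x|-N^{1/4},\ \max_{0\le l\le j,\ l\ne i}(x-a_i)\cdot e_{il}\Big\},\qquad\Sigma(b)=\bigcap_{i=1}^j\{\Psi_i>b\}.
\]
Choose small $0<b_1<b_2<b_3<b_4$ such that the sets $\{\Psi_i<b_4\}$ are disjoint and stay away from $0$. We also require that no limit of $(a_m-a_i)\cdot e_{il}$, $0\le m\le j$, lies in $[b_1,b_4]$. By \eqref{marg}, $\rho(\Sigma(b_1))\to0$. By \eqref{flux},
\begin{equation}\label{far}
\Phi_{\{|x|>L'\}}(2L)\le\rho\{|x|>L'/2\}+K_L/L' .
\end{equation}
Use \eqref{far} and \eqref{Jest} for large $|x|$, and Lemma \ref{lem:cross} for bounded $|x|$. This gives
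\[
\int_{\{b_1<\Psi_i<b_4,\ R<2L\}}|J\cdot\nabla\Psi_i|\to0 .
\]
Hence $\Phi_{\Sigma(b_2)}(2L)\to0$ by \eqref{flux}, and Lemma \ref{lem:decay} yields
\begin{equation}\label{gap}
\rho(\Sigma(b_3)\cap\{R<L\})=o(\mu),\qquad\Phi_{\Sigma(b_3)}(t)\le Kt^{4d}.
\end{equation}
By \eqref{Jest} and the coarea formula, there is $b\in(b_3,b_4)$ such that the cells $H_i=\{\Psi_i<b\}$, with normal $\nu$, satisfy
\[
\varepsilon:=\sum_i\int_{\partial H_i\cap\{R<L\}}\big(R^{-2d-2}|J\cdot\nu|+\rho/\mu\big)\to0 .
\]

\emph{Step 2: the mass of a cell.} Let $U_i(\tau)$, $m_i(\tau)$ and $\xi_i(\tau)$ be the volume, the mass and the quantity $\xi$ of $H_i\cap\{w<\tau\}$. At a level $R=t\le L$, the flux through $H_i$ is at most $m_i+\varepsilon t^{2d+2}$.

The cell lies in the cone $\{\hat x\cdot a_i>cN^{-1/4}\}$, which covers a fraction $o(1)$ of the sphere. So both parts of Lemma \ref{lem:iso} apply. With $\mathsf g_i=(\xi_i^2\log M-K/N)_+$, \eqref{young} gives
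\[
(N-1+\mathsf g_i)U_i\le(m_i+\varepsilon t^{2d+2})^{\frac1{N-1}}U_i'+2L\operatorname{Area}(\partial H_i\cap\{w<\tau\}).
\]
Since $N\int_{\tau_0}^\infty Q=\mu$, there is $\tau_1\in[\tau_0+\frac12\log L,\tau_0+\log L]$ with $NQ(\tau_1)\le2\mu/\log L$. We multiply the inequality by $Ne^{-N\tau}$ and integrate up to $\tau_1$. For the flux error we use
\[
N\big((m+\varepsilon t^{2d+2})^{\frac1{N-1}}-m^{\frac1{N-1}}\big)\le K\sqrt\varepsilon\,t^{d+1}m^{-1/2},\qquad\int t^{d+1}m_i^{-1/2}dm_i\le K_L\mu .
\]
Where $m_i\ge1/2$, the second bound follows directly from \eqref{tail}. Where $m_i<1/2$ we have $T\ge1/3$, so $t^{d+1}\le K_L\mu$, again by \eqref{tail}. At $\tau_1$ we obtain
\[
(N-1)(m_i-m_i^{N'})\le\frac{2\mu}{\log L}-G_i+o(\mu),\qquad G_i=N\int_{-\infty}^{\tau_1}\mathsf g_ie^{-N\tau}U_i\,d\tau .
\]
For large $L$, $m_i(\tau_1)$ is close to $1$, so the left side is $1-m_i$ times a factor in $[1/2,2]$. Since $M\le j$, we have $\sum_i(1-m_i)\ge\rho\{w>\tau_1\}$. Therefore
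\begin{equation}\label{gain}
T(\tau_1)+\sum_iG_i\le\frac{K\mu}{\log L}+o(\mu),
\end{equation}
with $K$ independent of $L$.

\emph{Step 3: the curvature gain.} By \eqref{gain} there is a fixed $L_1$ such that $\int_INQ\ge3\mu/4$ on $I=[\tau_0,\tau_0+\log L_1]$. By \eqref{gap}, \eqref{far} and Lemma \ref{lem:decay}(i), the set $\Sigma(b_3)\cup\{|x|>L'\}$ contributes at most $\mu/4$ to this integral, for a large fixed $L'$. Also $NQ\le d\mu$ on $I$. So, for some $i$ and a set of $\tau\in I$ of measure at least $c$,
\[
Ne^{-N\tau}\,|H_i\cap B_{L'}\cap\{w<\tau\}|\ge c\mu .
\]
At these levels $U_i^{1/N}\ge1/2$, and a fixed fraction of the volume $U_i$ lies in $B_{L'}$. Thus $\xi_i\ge c$. As $M\to j\ge2$, we get $G_i\ge c\mu$, with $c$ independent of $L\ge L_1^2$. This contradicts \eqref{gain} for large $L$.
\end{proof}

\section{The $P$-function}\label{sec:P}

\begin{proposition}\label{pro:P}
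If \eqref{centered} holds, then $u$ has the form \eqref{U} for all large $N$.
\end{proposition}

\subsection{Integral identities}
Let $X=h^{N-2}\nabla v$. As in \cite{CEL}, consider
\[
p=\frac{\dv X}N=\frac{1+h^N}{N'v}=\frac{N-1}{zv},\qquad E=\nabla X-pI .
\]
Differentiating $p$ and commuting derivatives gives
\begin{equation}\label{divE}
v\nabla_jp=v_iE^i_j,\qquad\nabla_i(v^{1-N}E^i_j)=v^{1-N}\mathrm{Ric}_{ij}X^i .
\end{equation}
These hold weakly in $\R^N\setminus\{0\}$, since $X$ is continuous and locally in $W^{1,2}$ there. For a vector $Y$ with non-radial part $Y^\perp$,
\[
\mathrm{Ric}(Y,Y)=-\kappa|Y^\perp|^2/s^2,\qquad\kappa=(N-2)(1-\theta^{-2})\le2\log k .
\]
Set
\[
Y=X/p,\qquad C=s\partial_s-Y,\qquad W=\rho/z,\qquad\gamma=(NW)^{1/N},\qquad\sigma=1-z/N .
\]
Then $J=WY$, $|Y||\nabla w|=N'\sigma$, $|\nabla w|\le\gamma$ and $\gamma|Y|\le N'$. For a translated standard bubble, $C$ is its center. We will show that $C\equiv0$.

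Away from critical points, $\nabla X=h^{N-2}(I+(N-2)n\otimes n)\nabla^2v$. So, in the splitting $\R n\oplus n^\perp$,
\[
\frac Ep=\begin{pmatrix}(N-1)\epsilon&(N-1)\ff^T\\ \ff&\BB-\epsilon I\end{pmatrix},\qquad
\DD:=-\nabla C=\begin{pmatrix}(z-1)\epsilon&(z-1)\ff^T\\ \ff&\BB-\epsilon I\end{pmatrix},
\]
where $\BB$ is symmetric and trace free. The second formula follows from \eqref{divE}, which also gives
\begin{equation}\label{grad}
|Y|\nabla\log p=N\sigma(\epsilon n+\ff),\qquad|Y|\nabla\log\gamma=\sigma(\epsilon n+\ff-n).
\end{equation}
Moreover,
\[
\cQ:=\operatorname{Tr}(E\DD)/p=(N-1)z\epsilon^2+(N-2+z)|\ff|^2+|\BB|^2 .
\]
Testing \eqref{divE} with $\phi Y$, and $\dv J=\rho$ with $\phi$, we obtain
\begin{align}
\int W\big[\phi\cQ+|Y|\nabla\phi\cdot((N-1)\epsilon n+\ff)\big]&=\kappa\int W\phi\frac{|Y^\perp|^2}{s^2},\label{B}\\
\int W\big[z\phi+|Y|\nabla_n\phi\big]&=0 .\label{F}
\end{align}

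Fix $\beta\in(0,1/8)$, to be chosen in terms of $k$ only, and define
\[
\varpi=(zv)^{-\beta},\qquad\Theta=\varpi\gamma^2|C|^2,\qquad\cA=\int W\varpi\frac{|C|^2}{s^2},\qquad\cS=\int\rho\Theta .
\]
We use \eqref{B} with $\phi=\varpi,\Theta$, and \eqref{F} with $\phi=\Theta,z^{1/2}\Theta,z\Theta,z\varpi$. Let us check, for fixed large $N$, that the integrals converge and that no boundary terms appear.

Near the origin, \eqref{CM} applied to $u(rx)/r$ gives $\int_{B_r}|D\mathsf a|^2dx=O(r^{N-2})$. All integrands, including those produced by cut-offs, are $O(|x|^{-K}(1+|D\mathsf a|^2))$ with $K$ independent of $N$. This suffices for large $N$.

Near infinity, use the cylindrical coordinate $t=\log|x|$. By \eqref{asym}, $\varphi=w-N'\theta t$ is bounded and solves a uniformly elliptic equation in divergence form with right side $O(e^{-t})$. It has finite energy by Caccioppoli's inequality. With Poincar\'e's inequality we get
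\[
\int_{\{t>\tau+1\}}|\nabla\varphi|^2\le\text{const}\cdot\Big(\int_{\{\tau<t<\tau+1\}}|\nabla\varphi|^2+e^{-\tau}\Big).
\]
So the energy decays exponentially. By elliptic estimates, $|E|+|C|/s+z=O(s^{-\delta})$ for some $\delta>0$, while $\log p$ is bounded and $W=O(s^{-N})$. This suffices as well.

\subsection{Weighted estimates}
Put $\cD=|\BB|^2+N|\ff|^2+N^2\epsilon^2$, $\nu=\beta N+2$ and $\ell=\nu\epsilon-2$.

\begin{lemma}\label{lem:weighted}
For a suitable $\beta$ and large $N$,
\[
\cA+\int W\varpi\cD+\int W\Theta(\ell^2+N|\ff|^2)+\int\rho(z+z^{-1/2})\Theta\le K\cS .
\]
\end{lemma}

\begin{proof}
Until $\beta$ is fixed, the constants do not depend on it. Since $|Y^\perp|\le|C|$, \eqref{B} with $\phi=\varpi$ gives
\begin{equation}\label{B1}
\int W\varpi(\cQ+\beta N^2\epsilon^2)\le K\cA .
\end{equation}
By \eqref{grad}, $|Y|\nabla\Theta=\sigma\Theta(\ell n+\nu\ff)+\mathsf e$, where $|\mathsf e\cdot\zeta|\le3\sqrt{\varpi\Theta}\,|\DD\zeta|$ for every vector $\zeta$. Let $\beta'=\nu/(N-1)$. With $\phi=\Theta$, take $\beta'$ times \eqref{B} minus twice \eqref{F}. Since $\Theta|Y|^2\le4\varpi|C|^2$, we get
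\[
\int W\Theta(\beta'\cQ+\sigma\ell^2)\le K\beta\cA+2\cS+3\int W\sqrt{\varpi\Theta}\,|\DD(\ell n+\beta'\ff)| .
\]
Here $(1-\sigma)\ell^2\le\frac12\beta'\cQ+z$, and
\[
|\DD(\ell n+\beta'\ff)|\le(|\ell|+\beta'|\ff|)(|\epsilon|+|\ff|)+2z|\epsilon|+3\beta'\cQ .
\]
By Young's inequality and \eqref{B1}, for $N\ge\beta^{-2}$,
\begin{equation}\label{B2}
\int W\Theta(\ell^2+\beta\cQ)\le K(\beta\cA+\cS).
\end{equation}
As $2\le\ell^2+\nu^2\epsilon^2$, \eqref{B1} and \eqref{B2} imply
\begin{equation}\label{B3}
\int W\min\{\varpi,\Theta\}\le K(\beta\cA+\cS).
\end{equation}

We now estimate $\cA$. On $\{\gamma s\ge1/4\}$ we have $\varpi|C|^2/s^2\le K\min\{\varpi,\Theta\}$. For the remaining region apply Hardy's inequality $\frac{N-2}2\|H/s\|_2\le\|\nabla H\|_2$ to
\[
H=(W\varpi)^{1/2}|C|\chi(4\gamma s),
\]
with $\chi$ as in \eqref{box}. On the support of $H$ we have $\gamma s\le1/2$ and $\gamma|C|\le2$. By \eqref{grad}, $|\nabla\log(W\varpi)|\le N\gamma(1+2|\epsilon|+2|\ff|)$. The term $\frac N2\gamma H\le\frac N4H/s$ is absorbed, and we find
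\[
\|H/s\|_2^2\le K\int W\varpi\big(\epsilon^2+|\ff|^2+|\BB|^2/N^2\big)+K\int W\min\{\varpi,\Theta\}.
\]
Thus $\cA\le K(\beta\cA+\cS)$ by \eqref{B1} and \eqref{B3}. Fix $\beta$ so small that $\cA\le K\cS$. Then \eqref{B1} and \eqref{B2} bound the second and third terms of the statement.

Finally, \eqref{F} with $\phi=z^b\Theta$ reads
\[
\int Wz^b\Theta\big[z+\sigma\ell-b\sigma\big(N'+N(\ell+2)/\nu\big)\big]=-\int Wz^b\,\mathsf e\cdot n,
\]
and $|\mathsf e\cdot n|^2\le K\varpi\Theta\cD$. With $b=1$, Cauchy--Schwarz gives $\int Wz^2\Theta\le K\cS$. With $b=1/2$ it then gives $\int Wz^{1/2}\Theta\le K\cS$.
\end{proof}

\subsection{Vanishing of the center}

\begin{proof}[Proof of Proposition \ref{pro:P}]
If $\cS=0$, then $C=0$, and $p$ is constant by \eqref{B1}. So $v=(1+(ps)^{N'})/(N'p)$, which is \eqref{U}. Suppose that $\cS>0$ along a subsequence.

By Lemma \ref{lem:z}, $\log z$ is tight. Hence $h$, $\sigma$, $|Y|/s$ and $\gamma s$ tend to $1$ in measure. Write
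\[
\Gamma(F)=v^2\big(|\nabla_nF|^2+|\nabla F|^2/N\big).
\]
On $\{|\log z|\le L\}$, the integrands in \eqref{cost} are at most $K_L\rho(\sqrt{\Gamma(F)}+\Gamma(F))$. On the same set, the formulas for $\DD$ and $\nabla p$ give
\begin{equation}\label{slow}
\Gamma(\log p)\le K_L(N^2\epsilon^2+N|\ff|^2),\qquad
\gamma^2\sum_i\Gamma(C^i)\le\frac{K_L}N\Big(\cD+\frac{|C|^2}{s^2}\Big).
\end{equation}
The last term accounts for the derivatives of the frame, which are $O(\alpha/s)$. Let $\chi_L(y)=\min\{1,(L-|y|)_+\}$.

\emph{Step 1: $\Theta/\cS$ is uniformly integrable.} Let $H=\chi_L(\log z)\sqrt{\Theta/\cS}$, so that $\int\rho H^2\le1$. By \eqref{grad}, \eqref{slow} and Lemma \ref{lem:weighted}, $\int\rho\,\Gamma(H)\le K_L$.

For $2^l\ge A$, apply Lemma \ref{lem:bol}(i) to $F_l^4$, where $F_l=\min\{1,(2^{-l}H-1)_+\}$. The set $\{F_l>0\}$ has mass at most $A^{-2}$. For large $A$ and $N\ge N(A)$ we get
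\[
\log A\cdot\rho\{H\ge2^{l+1}\}\le K_L\int_{\{2^l<H<2^{l+1}\}}\rho\big(2^{-l}\sqrt{\Gamma(H)}+4^{-l}\Gamma(H)\big).
\]
Multiplying by $4^l$ and summing, $\int_{\{H\ge4A\}}\rho H^2\le K_L/\log A$. By Lemma \ref{lem:weighted}, the set $\{|\log z|>L-1\}$ contributes at most $Ke^{-L/2}$ to $\int\rho\Theta/\cS$. This proves the claim.

\emph{Step 2: $\cS\to0$.} Let $\chi=\chi(s,v)$ have compact support in $(0,\infty)^2$. Integrating $\dv(\rho\chi s\partial_s)$ gives
\[
\int\rho\chi\Big(1-\frac{sh}v\,n\cdot\hat x\Big)=O(1/N).
\]
With Lemma \ref{lem:z}, this shows that $n\cdot\hat x\to1$ in measure. So $\Theta\to0$ in measure. Since $\int\rho\Theta/\cS=1$, Step 1 forces $\cS\to0$.

\emph{Step 3: $\bar C=C/\sqrt\cS$ is asymptotically constant.} Let $\mathcal W_L=\{|\log v|\le L,\ |\log(zv)|\le L\}$. By \eqref{slow} and Lemma \ref{lem:weighted},
\[
\sum_i\int_{\mathcal W_L}\rho\,\Gamma(\bar C^i)\le\frac{K_L}N,\qquad\int_{\mathcal W_L}\rho\,\Gamma(\log(zv))\le K_L\cS\to0 .
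\]
Suppose that $\bar C(x)-\bar C(x')$ does not tend to $0$ in $\rho\otimes\rho$-measure. Averaging over Gaussian vectors $\xi$, we find $\eta>0$ and functions $\varphi=\xi\cdot\bar C+\text{const}$ such that
\[
\rho\{\pm\varphi\ge\eta\}\ge\eta,\qquad\int_{\mathcal W_L}\rho\,\Gamma(\varphi)\to0\quad\text{for all }L.
\]
Consider
\[
F_\pm=\min\{1,(\pm\varphi)_+/\eta\}\,\chi_L(\log(zv))\,\chi_L(\log v).
\]
In \eqref{cost} the first two factors contribute $o(1)$. By \eqref{flux}, the last contributes at most $K\rho\{|\log v|>L-1\}$. Let $L\to\infty$ slowly. By Lemma \ref{lem:bol}(ii), each of the disjoint sets $\{F_\pm>0\}$ has mass at least $M-o(1)$, which is impossible.

So $\bar C-C_0\to0$ in measure for some bounded sequence of vectors $C_0$. By Step 1, $|C_0|\ge c$.

\emph{Step 4: conclusion.} Let $e=C_0/|C_0|$. Integrating by parts on the spheres $|x|=\text{const}$ turns \eqref{KW} into $\int\rho\,e^\perp\cdot Dw=0$. As $Y^\perp=-C^\perp$, this says
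\begin{equation}\label{last}
\int\rho\,\mathsf k=0,\qquad\mathsf k=|x|^\alpha\frac{|\nabla w|}{|Y|}\,\bar C\cdot e^\perp .
\end{equation}
By Step 3 and \eqref{centered}, $\mathsf k-|C_0|/s^2\to0$ in measure. It remains to show that $\mathsf k$ is uniformly integrable. Since $|n^\perp|\le|C|/s$, we have $\mathsf k^2\le\theta^2|x|^{-2}\varpi^{-1}\Theta/\cS$. By Step 1, it suffices to bound $\int\rho\,\varpi^{-1}|x|^{-2}$. Young's inequality gives
\[
\varpi^{-1}|x|^{-2}\le|x|^{-2}+v^{1/2}|x|^{-3}+z\varpi,\qquad\varpi\le2+v^{-2}+z^{-1}e^{-|w|}.
\]

The integrals of $|x|^{-2}$ and $v^{1/2}|x|^{-3}$ are bounded by \eqref{mom}; on $\{v>1+|x|^2\}$ use $\rho v^{1/2}\le(1+|x|^2)^{1/2-N}$. Identity \eqref{F} with $\phi=z\varpi$ gives
\[
\int\rho z\varpi\le K\int\rho\varpi+K\cS .
\]
Next, $\int\rho z^{-1}e^{-|w|}\le K$ by \eqref{flux}. Finally, $\mu\ge c$, because $\log v$ is tight and $e^{d\tau}T$ is nondecreasing. So $R/v\to1$, and Lemma \ref{lem:decay}(i) applies with $\Sigma=\R^N$ and a small $L$. It gives $\int\rho v^{-2}\le K$.

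Hence $\liminf\int\rho\,\mathsf k>0$, contradicting \eqref{last}.
\end{proof}

\section{Proofs of Theorems \ref{thm:split} and \ref{thm:main}(i)}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Since $N\alpha$ is bounded, $M\le k$ for some $k$. Section \ref{sec:split} provides points and sets satisfying (a)--(c). Proposition \ref{pro:P} excludes \eqref{centered}. So the points stay away from $0$, and $j\ge2$. Proposition \ref{pro:strict} gives $j<M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Otherwise there are $N\to\infty$, groups $G$ with $k(G)\ge k$, and $G$-invariant solutions with $1<M\le k$ that are not of the form \eqref{U}. Theorem \ref{thm:split} gives points $a_1,\dots,a_j$ with $2\le j\le k-1$.

Take any sequence $O\in G$. By invariance and (a), along a subsequence $O(A_i\cap B_{L_0})$ meets some $A_l$ in a set of mass at least $c$. Applying (b) on this set, in the direction of $Oa_i-a_l$, we get $Oa_i-a_l\to0$. Thus
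\[
\sup_{O\in G}\min_l|Oa_i-a_l|\to0 .
\]
The points stay apart, so for large $N$ this defines an action of $G$ on $\{1,\dots,j\}$. The stabilizer of the index $1$ is a closed subgroup of index at most $j$. The average of $Oa_1$ over this subgroup is close to $a_1$, hence nonzero, and its $G$-orbit has at most $j$ points. So $k(G)\le j<k$, a contradiction.
\end{proof}

\section{Nonradial solutions}\label{sec:ex}

The next result holds in every dimension. We let the exponent arise as a multiplier, as in the microcanonical principle of \cite{CLMP}. The energy is renormalized as in \cite{dPD}.

\begin{proposition}\label{pro:ex}
Let $N\ge3$, $k(G)=k<\infty$ and $\theta_1>k^{1/(N-1)}$. For some $\alpha\in(0,\theta_1-1]$, problem \eqref{eq} has a nonradial $G$-invariant solution.
\end{proposition}

\begin{proof}
If $G$ fixes a nonzero vector, replace it by $G\cup(-G)$. So we may assume that $G$ fixes no nonzero vector and has an orbit of $k$ points.

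We work on $\R\times\mathbb S^{N-1}$, with $t=\log|x|$ and the probability measure on the sphere. A bar denotes the spherical mean. For $G$-invariant $\psi\in W^{1,N}_{\rm loc}$ put $\varphi=N'\psi-t$ and
\[
\mathcal E_\tau(\psi)=\int_{\{t<\tau\}}|\nabla\psi|^N+\int_{\{t>\tau\}}\big(|\nabla\psi|^N-N\psi_t+N-1\big).
\]
In this proof constants may depend on $N$. By uniform convexity, $\mathcal E_0\ge c\|\nabla(\psi-t_+)\|_N^N$. When $\mathcal E_0<\infty$, define
\[
I_\theta(\psi)=\frac{\mathcal E_\tau(\psi)}{N-1}-\bar\varphi(\tau)-\log\|e^{-\varphi}\|_{N\theta}.
\]
This does not depend on $\tau$, because $\partial_\tau\mathcal E_\tau=(N-1)\bar\varphi'$. So $I_\theta$ is invariant under translations in $t$ and under adding constants. By H\"older's inequality, it is strictly concave in $1/\theta$.

\emph{Coercivity for small $\theta$.} We have $\bar\varphi(t)-\bar\varphi(0)\ge c|t|-K\mathcal E_0$. So we can normalize $\psi$ by $\min\bar\varphi=\bar\varphi(0)=0$. Trudinger's inequality on the pieces $\{l<t<l+1\}$ gives
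\[
\int e^{-q\varphi}\le K_q(1+\mathcal E_0)e^{Kq^N\mathcal E_0}\qquad(q>0).
\]
Hence $I_{\theta_0}\ge c\,\mathcal E_0-K$ on normalized functions, for some small $\theta_0>0$. The same estimates give uniformly small tails when $\mathcal E_0$ is bounded. A normalized sequence with bounded $\mathcal E_0$ therefore has a weakly convergent subsequence along which all norms $\|e^{-\varphi}\|_q$ converge to those of the limit.

\emph{Unboundedness at $\theta_1$.} Let $r$ be the distance to an orbit of $k$ points in $\{t=-1\}$. With $b=k^{-1/(N-1)}$ and a small $r_0$, take
\[
\psi=t_+-b\min\{\log_+(r_0/r),L\}.
\]
Then
\[
I_{\theta_1}(\psi)\le\Big(\frac{kb^N}{N-1}-N'b+\frac1{\theta_1}\Big)L+K=\Big(\frac1{\theta_1}-b\Big)L+K\to-\infty .
\]
Let $\psi^\theta=(N'\theta)^{-1}\log(1+e^{N'\theta t})$, which corresponds to \eqref{U}. We can thus fix $\psi_1$ such that $I_{\theta_1}(\psi_1)<I_{\theta_1}(\psi^\theta)$ for all $\theta\in[\theta_0,\theta_1]$.

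\emph{Minimization.} Set
\[
\mathcal G(\psi)=\max_{\theta_0\le\theta\le\theta_1}\big[I_\theta(\psi)-\Lambda(1/\theta-1/\theta_1)\big],
\]
with $\Lambda$ so large that $\mathcal G(\psi_1)=I_{\theta_1}(\psi_1)$. By coercivity and lower semicontinuity, $\mathcal G$ has a minimizer $\psi$. By strict concavity, the maximum defining $\mathcal G(\psi)$ is attained at a single $\theta$. So $\psi$ is critical for $I_\theta$ under invariant variations in $C_c^\infty(\R^N)$, and under all such variations by averaging over $G$.

We have $\psi\in W^{1,N}_{\rm loc}(\R^N)$, and the Euler--Lagrange equation is
\[
\Delta_N\psi=c\,|x|^{N(\theta-1)}e^{-NN'\theta\psi},
\]
with integrable right side. So $u=-NN'\theta\psi+\text{const}$ solves \eqref{eq} with $\alpha=\theta-1$. Since $I_{\theta_1}(\psi)\le\mathcal G(\psi)<I_{\theta_1}(\psi^\theta)$, it is not of the form \eqref{U}. As $G$ fixes no nonzero vector, Theorem \ref{thm:CEL} gives $\alpha>0$.
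\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By part (i), the exponent in Proposition \ref{pro:ex} satisfies $k^{1/(N-1)}<1+\alpha\le\theta_1$. Let $\theta_1$ decrease to $k^{1/(N-1)}$.
\end{proof}

\end{document}
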